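\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Aut}{Aut}

\title[An elementary count in characteristics $2$ and $3$]
{An elementary count of elliptic curves of bounded height over $\mathbb F_q(t)$ in characteristics $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of $2$ or $3$. We give a short proof of Park's exact formulas for the weighted and unweighted numbers of elliptic curves over $\mathbb F_q(t)$ whose minimal discriminant has bounded degree.

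The proof fixes one curve and uses partial fractions to count the Weierstrass coordinates in which its equation has a given degree. The answer depends only on the height of the curve, so both counting functions can be read off from sums over polynomial equations. Elliptic surfaces, resolutions, quotient stacks and centralizers are not needed, and cubics with an inseparable singular point never have to be enumerated.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K=\Fb_q(t)$, where $q=p^r$ and $p$ is $2$ or $3$. Park \cite[Theorem~1.1]{Park} found exact formulas for the number of elliptic curves over $K$ of bounded height, counted with and without automorphism weights. His result corrects the weighted count of de Jong \cite[Proposition~4.12]{dJ} in these characteristics, and it complements the formulas of Bejleri--Park--Satriano for $p>3$ \cite[Theorem~9.7]{BPS}. We prove Park's theorem in full, using nothing about elliptic curves beyond the standard formulary for Weierstrass equations.

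\medskip

For an elliptic curve $E/K$, write $\Aut(E)$ for its group of $K$-automorphisms fixing the origin, and $\Delta_{\min}(E)$ for its minimal discriminant, an effective divisor on $\mathbb P^1$. The Faltings height is $\height(E)=\frac1{12}\deg\Delta_{\min}(E)$. For real $B\geq1$, the two counting functions are
\[
\Nc^w(K,B)=\sum_{q^{12\height(E)}\leq B}\frac1{|\Aut(E)|},
\qquad
\Nc(K,B)=\sum_{q^{12\height(E)}\leq B}1,
\]
with one term for each $K$-isomorphism class. As in \cite{Park}, let $\epsilon_r$ be $1$ for even $r$ and $0$ for odd $r$, and for $m\geq2$ write
\[
\alpha_m=\frac{q^{m-1}-1}{q^{m-2}(q-1)},
\qquad
\beta_m=\frac{\alpha_m}{q}.
\]

\begin{thm}[Park]\label{thm:main}
Suppose that $B=q^{12M}$ for an integer $M\geq1$. In characteristic $3$,
\begin{align*}
\Nc^w(K,B)={}&\frac{q^9-1}{q^8-q^7}B^{5/6}-\beta_4B^{1/3}-B^{1/6}-1,\\
\Nc(K,B)={}&2\frac{q^9-1}{q^8-q^7}B^{5/6}+2\alpha_6B^{1/2}
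+2(\epsilon_r\alpha_4-2\beta_4)B^{1/3}-2B^{1/6}+2\epsilon_r-2.
\end{align*}
In characteristic $2$,
\begin{align*}
\Nc^w(K,B)={}&\frac{q^9-1}{q^8-q^7}B^{5/6}-\beta_6B^{1/2}-B^{1/6},\\
\Nc(K,B)={}&2\frac{q^9-1}{q^8-q^7}B^{5/6}+2(2\epsilon_r\alpha_6-\beta_6)B^{1/2}\\
&+\alpha_5B^{5/12}-\beta_4B^{1/3}-4\epsilon_r\beta_3B^{1/4}-2B^{1/6}.
\end{align*}
The values at $B=1$ are
\[
\Nc^w(K,1)=q,
\qquad
\Nc(K,1)=
\begin{cases}
2q+2+2\epsilon_r,&p=3,\\
2q+1+4\epsilon_r,&p=2.
\end{cases}
\]
Both functions are constant on $q^{12M}\leq B<q^{12(M+1)}$ for each integer $M\geq0$, so these formulas determine them for all real $B\geq1$.
\end{thm}

Like de Jong and Park, we sum over all Weierstrass equations with polynomial coefficients satisfying $\deg a_i\leq id$. The main difficulty is to pass from $d$ to the height, because for $p\leq3$ nonminimality cannot be read off from divisibility of the $a_i$. De Jong describes the resolution of a nonminimal model as an iterated blowup of the minimal elliptic surface \cite[Section~4.11]{dJ}, and Achenjang adapts his count to other base curves \cite[Section~3]{Ach}. For the unweighted count, Park presents curves with a marked automorphism by quotient stacks, and follows the marking and its centralizer through the blowups and contractions \cite[Sections~2--5]{Park}.

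\medskip

We instead count coordinate functions $(x,y)$ on a fixed curve $E$. They are parametrized by one scaling and three translations. The degree bounds confine the scaling to a Riemann--Roch space and prescribe polar parts for the translations, so the number of choices depends only on $d$ and $\height(E)$ (Proposition~\ref{prop:orbit}). Since this holds one curve at a time, it gives the weighted and unweighted counts together. It replaces all the surface theory and stack theory above, and does not even require a global minimal equation.

\medskip

A second saving comes from separating $b_2\neq0$ from $b_2=0$ before discarding singular equations. When $b_2\neq0$, a singular point is automatically $K$-rational, and one argument serves both characteristics. When $b_2=0$, smoothness is the nonvanishing of one coefficient of a normal form. This makes the analysis of the quasi-elliptic strata in \cite[Proposition~2.4]{Park} unnecessary.

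\medskip

Several ingredients are not new, although we prove each of them. Lemma~\ref{lem:local} is the classical \cite[Proposition~VII.1.3(d)]{Sil}. Corollary~\ref{cor:difference} is equivalent to de Jong's recursion together with its marked version \cite[Proposition~5.3]{Park}; what changes is the proof. Cremona--Sadek \cite[Proposition~2.1]{CS} count translations along with scalings to find the $p$-adic density of minimal equations, which is a local precedent for Proposition~\ref{prop:orbit}. The parametrization of singular cubics by their singular point comes from \cite[Section~4.11]{dJ}. Finally, in Sections~\ref{sec:three} and~\ref{sec:two} we use the standard normal forms and solve the automorphism equations as in \cite[Lemmas~3.2 and~4.2]{Park}.

\subsection{Outline of the paper}

Section~\ref{sec:weighted} reduces both counts to sums over equations and evaluates the part with $j\neq0$. Sections~\ref{sec:three} and~\ref{sec:two} evaluate the part with $j=0$. Section~\ref{sec:proof} adds the two parts and deduces Theorem~\ref{thm:main}.

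\section{Weighted counts and Weierstrass coordinates}\label{sec:weighted}

\subsection{Coordinate changes}

The facts in this paragraph are those of \cite[Section~III.1 and Proposition~III.3.1]{Sil}. A tuple $a=(a_1,a_2,a_3,a_4,a_6)$ defines the cubic
\[
E_a\colon\ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\]
with associated quantities
\begin{gather*}
b_2=a_1^2+4a_2,\qquad b_4=a_1a_3+2a_4,\qquad b_6=a_3^2+4a_6,\\
b_8=b_2a_6-a_1a_3a_4+a_2a_3^2-a_4^2,\qquad
\Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6.
\end{gather*}
The cubic is always smooth at infinity, and is smooth everywhere exactly when $\Delta\neq0$. By \emph{coordinates} on an elliptic curve $E/K$ we mean a pair of functions $(x,y)$ defining an origin-preserving $K$-isomorphism from $E$ to some $E_a$, and we call $a$ their \emph{equation}. Coordinates exist. Given one pair $(x',y')$, the \emph{change}
\[
x=u^2x'+\rho,\qquad y=u^3y'+u^2\sigma x'+\tau
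\]
produces every pair $(x,y)$ exactly once as $(u,\rho,\sigma,\tau)$ runs over $K^\times\times K^3$. The two equations are related by $u^{12}\Delta'=\Delta$ and by the following identities, which also hold for singular cubics and over $\overline K$:
\begin{align*}
ua_1'&=a_1+2\sigma,\tag{A1}\\
u^2a_2'&=a_2-\sigma a_1+3\rho-\sigma^2,\tag{A2}\\
u^3a_3'&=a_3+\rho a_1+2\tau,\tag{A3}\\
u^4a_4'&=a_4-\sigma a_3+2\rho a_2-(\tau+\rho\sigma)a_1+3\rho^2-2\sigma\tau,\tag{A4}\\
u^6a_6'&=a_6+\rho a_4+\rho^2a_2+\rho^3-\tau a_3-\tau^2-\rho\tau a_1,\tag{A6}\\
u^2b_2'&=b_2+12\rho,\tag{B2}\\
u^4b_4'&=b_4+\rho b_2+6\rho^2,\tag{B4}\\
u^6b_6'&=b_6+2\rho b_4+\rho^2b_2+4\rho^3,\tag{B6}\\
u^8b_8'&=b_8+3\rho b_6+3\rho^2b_4+\rho^3b_2+3\rho^4.\tag{B8}
\end{align*}
The automorphisms of a smooth $E_a$ are the changes with $a'=a$. They include the two distinct elements $1$ and $[-1]$, and we call any others \emph{extra}.

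\medskip

Let $v$ be a place of $K$, with valuation ring $\Oc_v$. Coordinates are \emph{$v$-integral} if all $a_i$ lie in $\Oc_v$, and \emph{$v$-minimal} if $v(\Delta)$ is least subject to this. That least value is the multiplicity of $v$ in $\Delta_{\min}(E)$.

\begin{lem}\label{lem:local}
Suppose that $(x',y')$ is $v$-minimal. Then $(x,y)$ is $v$-integral if and only if $u,\rho,\sigma,\tau\in\Oc_v$.
\end{lem}

\begin{proof}
If the four parameters lie in $\Oc_v$, then (A1)--(A6) show successively that $a_1,\dots,a_6$ do. Conversely, let $(x,y)$ be $v$-integral. Minimality and $u^{12}\Delta'=\Delta$ give $u\in\Oc_v$. Now $\rho$ is a root of a polynomial over $\Oc_v$ with unit leading coefficient, by (B6) if $p\neq2$ and by (B8) if $p=2$. Hence $\rho\in\Oc_v$. In the same way, (A2) gives $\sigma\in\Oc_v$ and (A6) gives $\tau\in\Oc_v$.
\end{proof}

\subsection{The equations of a fixed curve}

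Fix an integer $d\geq0$. Let $V_i$ be the space of polynomials in $\Fb_q[t]$ of degree at most $id$, so that $|V_i|=q^{id+1}$, and put
\[
W_d=\{a\in V_1\times V_2\times V_3\times V_4\times V_6:\Delta\neq0\}.
\]
With $\lambda_\infty=t^{-d}$ and $\lambda_v=1$ for finite $v$, we have $\lambda_v\in\Oc_v$ and
\[
V_i=\{z\in K:\lambda_v^iz\in\Oc_v\text{ for all }v\}.
\]
Since each $\Oc_v$ is integrally closed, it follows that for $z\in K$,
\begin{equation}\label{eq:monic}
z^m+c_1z^{m-1}+\dots+c_m=0\ \text{ with all }c_k\in V_{ik}
\quad\Longrightarrow\quad z\in V_i.
\end{equation}

\begin{prop}\label{prop:orbit}
For every elliptic curve $E/K$, the height $n=\height(E)$ is a nonnegative integer, and
\[
\#\{a\in W_d:E_a\simeq E\}=\frac{q^{6d+3}\,\mu_d(n)}{|\Aut(E)|},
\qquad
\mu_d(n)=
\begin{cases}
q^{d-n+1}-1,&n\leq d,\\
0,&n>d.
\end{cases}
\]
\end{prop}

\begin{proof}
The group $\Aut(E)$ acts freely on the coordinates on $E$, and two pairs have the same equation exactly when they lie in one orbit. We must therefore show that $q^{6d+3}\mu_d(n)$ pairs have their equation in $W_d$.

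Fix any coordinates $(x_0,y_0)$, with discriminant $\Delta_0$. For each $v$, they arise from some $v$-minimal coordinates by a change $(u_v,\rho_v,\sigma_v,\tau_v)$. For almost all $v$ they are already $v$-integral with $v(\Delta_0)=0$, and there we take the trivial change $(1,0,0,0)$. The multiplicity of $v$ in $\Delta_{\min}(E)$ is $v(\Delta_0)-12v(u_v)\geq0$. The product formula thus gives
\[
n=-\sum_v v(u_v)\deg v\in\mathbb Z_{\geq0}.
\]

Let $(x,y)$ arise from $(x_0,y_0)$ by $(u,\rho,\sigma,\tau)$. Its equation $a$ lies in $W_d$ exactly when, for every $v$, the pair $(\lambda_v^2x,\lambda_v^3y)$, whose equation is $(\lambda_v^ia_i)$, is $v$-integral. Composing the changes and applying Lemma~\ref{lem:local} turns this into four conditions, required at every $v$:
\begin{align*}
\lambda_vu_vu&\in\Oc_v, &
\lambda_v^2(\rho+u^2\rho_v)&\in\Oc_v,\\
\lambda_v(\sigma+u\sigma_v)&\in\Oc_v, &
\lambda_v^3(\tau+u^2\sigma\rho_v+u^3\tau_v)&\in\Oc_v.
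\end{align*}
The first says that $u$ lies in the Riemann--Roch space of the divisor $\sum_v v(\lambda_vu_v)\,v$ on $\mathbb P^1$. This divisor has degree $d-n$, so there are $\mu_d(n)$ choices of $u\neq0$.

Now choose $\rho$, $\sigma$ and $\tau$ in turn. Each is an unknown $z\in K$ subject to conditions $\lambda_v^i(z+z_v)\in\Oc_v$, where the $z_v\in K$ are already known and almost all are zero. Partial fractions give a solution: take minus the sum over $v$ of the polar part of $z_v$ at $v$, the polar part at $\infty$ being the polynomial part. Each polar part is regular at every other place, so $z+z_v\in\Oc_v$ for all $v$. The set of all solutions is then $z+V_i$. Hence each $u$ extends in $|V_2||V_1||V_3|=q^{6d+3}$ ways.
\end{proof}

It now suffices to count equations, and equations with a chosen extra automorphism. Put $S_{-1}=T_{-1}=0$ and, for $d\geq0$,
\[
S_d=q^{-6d-3}\,|W_d|,
\qquad
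T_d=q^{-6d-3}\sum_{a\in W_d}\bigl(|\Aut(E_a)|-2\bigr).
\]

\begin{cor}\label{cor:difference}
If $B=q^{12M}$ for an integer $M\geq0$, then
\[
\Nc^w(K,B)=\frac{S_M-qS_{M-1}}{q-1},
\qquad
\Nc(K,B)-2\Nc^w(K,B)=\frac{T_M-qT_{M-1}}{q-1}.
\]
\end{cor}

\begin{proof}
Grouping equations by isomorphism class, Proposition~\ref{prop:orbit} gives the finite sums
\[
S_d=\sum_{E}\frac{\mu_d(\height(E))}{|\Aut(E)|},
\qquad
T_d=\sum_E\mu_d(\height(E))\Bigl(1-\frac2{|\Aut(E)|}\Bigr).
\]
The difference $\mu_M(n)-q\mu_{M-1}(n)$ is $q-1$ for $n\leq M$ and $0$ for $n>M$.
\end{proof}

\subsection{The locus $j\neq0$}

From here on we use that $6=0$ in $K$. Then $j=b_2^6/\Delta$, so $j\neq0$ means $b_2\neq0$.

\begin{prop}\label{prop:ordinary}
The equations with $b_2\neq0$ contribute nothing to $T_d$, and their contribution to $S_d$ is
\[
\bigl(q^{2d+1}-q^{(3-p)d}\bigr)\bigl(q^{8d+1}-1\bigr).
\]
\end{prop}

\begin{proof}
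For an automorphism, (B2) gives $u^2=1$, and then (B4) gives $\rho=0$. It therefore fixes $x$. Since $[K(E_a):K(x)]=2$, it is $1$ or $[-1]$.

We have $b_2=a_1^2+a_2$ for $p=3$ and $b_2=a_1^2$ for $p=2$. Thus $q^{d+1}(q^{2d+1}-q^{(3-p)d})$ pairs $(a_1,a_2)\in V_1\times V_2$ satisfy $b_2\neq0$. Fix one, and let $(a_3,a_4,a_6)$ range over $V_3\times V_4\times V_6$.

A point $(\rho,\tau)\in\overline K{}^2$ is a singular point of $E_a$ exactly when the change $(1,\rho,0,\tau)$, which moves it to $(0,0)$, gives
\begin{equation}\label{eq:singular}
a_3'=a_4'=a_6'=0.
\end{equation}
In that case $b_4'=b_6'=b_8'=0$, so $\rho=-b_4/b_2$ by (B4). We can then solve linearly for $\tau$, using (A3) if $p=3$, and (A4) with $a_1\neq0$ if $p=2$. Hence the singular point is unique and $K$-rational. Applying \eqref{eq:monic} to (B6) if $p=3$, or to (B8) if $p=2$, gives $\rho\in V_2$. Applying it to (A6) gives $\tau\in V_3$.

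Conversely, for any $(\rho,\tau)\in V_2\times V_3$, condition \eqref{eq:singular} determines $a_3\in V_3$, $a_4\in V_4$ and $a_6\in V_6$ in succession. The number of smooth triples is therefore
\[
|V_3||V_4||V_6|-|V_2||V_3|=q^{5d+2}(q^{8d+1}-1).
\]
Multiply by the number of pairs $(a_1,a_2)$ and divide by $q^{6d+3}$.
\end{proof}

\section{Extra automorphisms in characteristic 3}\label{sec:three}

\begin{prop}\label{prop:three}
Let $p=3$. The equations with $b_2=0$ contribute $q^{8d+1}-q^{4d}$ to $S_d$, and
\[
T_d=2(q^{6d+1}-q^{4d})+2\epsilon_r(q^{4d+1}-1).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:ordinary}, only equations with $b_2=0$, that is $a_2=-a_1^2$, contribute to $T_d$. The change $(1,0,a_1,a_3)$ turns such an equation into $(0,0,0,\,a_4-a_1a_3,\,a_6+a_3^2)$. For each of the $q^{4d+2}$ pairs $(a_1,a_3)$, this permutes the pairs $(a_4,a_6)\in V_4\times V_6$. We may therefore count only the equations
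\[
y^2=x^3+a_4x+a_6,
\]
each with weight $q^{4d+2}q^{-6d-3}=q^{-2d-1}$. Here $\Delta=-a_4^3$, so $(q^{4d+1}-1)q^{6d+1}$ of them are smooth. This gives the contribution to $S_d$.

Let $a_4\neq0$. With $a'=a$, identities (A1)--(A6) reduce to
\[
\sigma=\tau=0,\qquad u^4=1,\qquad \rho^3+a_4\rho=(u^2-1)a_6.
\]
The root of unity $u\in K$ lies in $\Fb_q$, so $\rho\in V_2$ by \eqref{eq:monic}. We count the solutions $(a_4,a_6,u,\rho)$, omitting $(u,\rho)=(\pm1,0)$, which are $1$ and $[-1]$.
\begin{enumerate}[(i)]
\item If $u=\pm1$ and $\rho\neq0$, then $a_4=-\rho^2$ and $a_6$ is free. This gives $2(q^{2d+1}-1)q^{6d+1}$ solutions.
\item There are $2\epsilon_r$ elements $u\in\Fb_q$ with $u^2=-1$. For each, any $a_4\neq0$ and any $\rho$ determine $a_6$. This gives $2\epsilon_r(q^{4d+1}-1)q^{2d+1}$ solutions.
\end{enumerate}
Multiplying the total by $q^{-2d-1}$ yields $T_d$.
\end{proof}

\section{Extra automorphisms in characteristic 2}\label{sec:two}

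\begin{prop}\label{prop:two}
Let $p=2$. The equations with $b_2=0$ contribute $q^{9d+1}-q^{6d}$ to $S_d$, and
\[
T_d=q^{5d+1}-q^{4d}+4\epsilon_r(q^{6d+1}-q^{3d}).
\]
\end{prop}

\begin{proof}
Again only equations with $b_2=0$, that is $a_1=0$, contribute to $T_d$. The change $(1,a_2,0,0)$ turns such an equation into $(0,0,a_3,\,a_4+a_2^2,\,a_6+a_2a_4)$. For each of the $q^{2d+1}$ values of $a_2$, this permutes the triples $(a_3,a_4,a_6)\in V_3\times V_4\times V_6$. We may therefore count only the equations
\[
y^2+a_3y=x^3+a_4x+a_6,
\]
each with weight $q^{2d+1}q^{-6d-3}=q^{-4d-2}$. Here $\Delta=a_3^4$, so $(q^{3d+1}-1)q^{10d+2}$ of them are smooth. This gives the contribution to $S_d$.

Let $a_3\neq0$. With $a'=a$, identities (A1)--(A6) reduce to $\rho=\sigma^2$, $u^3=1$ and
\begin{equation}\label{eq:aut-two}
\sigma^4+a_3\sigma=(u+1)a_4,
\qquad
\tau^2+a_3\tau=\sigma^6+a_4\sigma^2.
\end{equation}
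As before $u\in\Fb_q$, and $\sigma\in V_1$ by \eqref{eq:monic}. The coefficient $a_6$ is free, so we count the solutions $(a_3,a_4,u,\sigma,\tau)$ with weight $q^{6d+1}q^{-4d-2}=q^{2d-1}$. We omit $(u,\sigma)=(1,0)$, which forces $\tau\in\{0,a_3\}$ and gives $1$ and $[-1]$.
\begin{enumerate}[(i)]
\item If $u=1$ and $\sigma\neq0$, put $w=\tau/\sigma\in K$. Then \eqref{eq:aut-two} becomes
\[
a_3=\sigma^3,\qquad a_4=w^2+\sigma^2w+\sigma^4.
\]
By \eqref{eq:monic}, we have $a_4\in V_4$ exactly when $w\in V_2$. This gives $(q^{d+1}-1)q^{2d+1}$ solutions.
\item There are $2\epsilon_r$ cube roots of unity $u\neq1$ in $\Fb_q$. For each, $u+1=u^2$, and \eqref{eq:aut-two} becomes
\[
a_4=u(\sigma^4+a_3\sigma),\qquad(\tau+u\sigma^3)(\tau+u\sigma^3+a_3)=0.
\]
Any $a_3\neq0$ and any $\sigma$ determine $a_4$ and two values of $\tau$. This gives $4\epsilon_r(q^{3d+1}-1)q^{d+1}$ solutions.
\end{enumerate}
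Multiplying the total by $q^{2d-1}$ yields $T_d$.
\end{proof}

\section{Proof of the counting formulas}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding the contributions in Propositions~\ref{prop:ordinary}, \ref{prop:three} and~\ref{prop:two} gives
\[
S_d=q^{10d+2}-q^{2d+1}-
\begin{cases}
q^{4d}-1,&p=3,\\
q^{6d}-q^d,&p=2.
\end{cases}
\]
Let $B=q^{12M}$ with $M\geq1$. The linear operation $(F_d)\mapsto(F_M-qF_{M-1})/(q-1)$ of Corollary~\ref{cor:difference} sends
\[
1\mapsto-1,\qquad q^d\mapsto0,\qquad
q^{md}\mapsto\beta_mB^{m/12},\qquad
q^{md+1}\mapsto\alpha_mB^{m/12}\qquad(m\geq2).
\]
Since $\alpha_2=1$ and $q\alpha_{10}=(q^9-1)/(q^8-q^7)$, it sends $S_d$ to the stated value of $\Nc^w(K,B)$. Applied to $T_d$, it shows that $\Nc(K,B)-2\Nc^w(K,B)$ equals
\[
\begin{cases}
2\bigl(\alpha_6B^{1/2}-\beta_4B^{1/3}\bigr)+2\epsilon_r\bigl(\alpha_4B^{1/3}+1\bigr),&p=3,\\[1mm]
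\alpha_5B^{5/12}-\beta_4B^{1/3}+4\epsilon_r\bigl(\alpha_6B^{1/2}-\beta_3B^{1/4}\bigr),&p=2.
\end{cases}
\]
Adding $2\Nc^w(K,B)$ gives the stated value of $\Nc(K,B)$.

For $M=0$, Corollary~\ref{cor:difference} gives $\Nc^w(K,1)=S_0/(q-1)=q$ and $\Nc(K,1)=2q+T_0/(q-1)$. The last quotient is $2+2\epsilon_r$ for $p=3$ and $1+4\epsilon_r$ for $p=2$. Finally, heights are integers by Proposition~\ref{prop:orbit}, so both counts are constant on $q^{12M}\leq B<q^{12(M+1)}$.
\end{proof}

\begin{rmk}
The proof of Corollary~\ref{cor:difference} works in every characteristic, so it also covers the case $p>3$ treated in \cite[Theorem~9.7]{BPS}. There one counts the equations $y^2=x^3+a_4x+a_6$ with weight $1$. The singular ones have $(a_4,a_6)=(-3\rho^2,2\rho^3)$ for a unique $\rho\in V_2$, and the automorphisms of a smooth one are the scalings $u$ with $u^4a_4=a_4$ and $u^6a_6=a_6$. Hence
\[
S_d=q^{10d+2}-q^{2d+1},
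\qquad
T_d=\sum_{m\in\{4,6\}}\bigl(\gcd(m,q-1)-2\bigr)\bigl(q^{md+1}-1\bigr).
\]
In particular, the terms of order $B^{5/6}$ and $B^{1/6}$ are given by the same expressions for all $p$.
\end{rmk}

\end{document}
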